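\documentclass[10pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Berg}[1]{\underline{\Delta}_{#1}}
\newcommand{\Aug}[1]{\Delta_{#1}}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\rk}{rk}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\title{Topology of complements in Bergman complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Take any family of sets closed under unions and intersections, and delete its members from the lattice of flats of a matroid. We show that what remains is homotopy equivalent to a wedge of spheres of a single dimension, and we compute their dimension and number. The reason is that it is a homotopy retract of the independent set complex of a second matroid.

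This determines the homotopy types of the deleted joins of all Bergman complexes and augmented Bergman complexes. They are wedges of equidimensional spheres, a property known to fail for deleted joins of independent set complexes. It also locates the first nonzero homology group of every ordered configuration space of a Bergman fan.
\end{abstract}

\maketitle

\section{Introduction}

Let $M$ be a loopless matroid on a finite nonempty set $E$, with rank function $r$ and rank $r(M)$. Three simplicial complexes record its structure:
\begin{itemize}
\item the complex $\cI(M)$ of {\it independent sets},
\item the {\it Bergman complex} $\Berg{M}$, whose faces are the chains of nonempty proper members of the lattice of flats $\cF(M)$, and
\item the {\it augmented Bergman complex} $\Aug{M}$ of Braden, Huh, Matherne, Proudfoot and Wang \cite{BHMPW}, which contains the other two.
\end{itemize}
The first two are classically shellable \cite{Bjorner}. Bullock, Kelley, Reiner, Ren, Shemy, Shen, Sun, Tao and Zhang \cite{BKR} showed that the third is as well; see \cite{BDNPP,CFL} for extensions to nested set complexes. Each of the three is therefore {\it spherical}, meaning homotopy equivalent to a wedge of spheres that all have the same dimension.

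Applications often need sphericity after something has been removed, and a shelling does not supply this. Baclawski \cite{Baclawski} showed that one may remove a flat from $\Berg{M}$, and Athanasiadis and Ferroni \cite{AF} showed that one may remove a vertex from $\Aug{M}$. Wachs and Walker \cite{WW} removed all flats containing a given element. Removing the diagonal from a product leads to the {\it deleted join}, which governs theorems of van Kampen--Flores and Tverberg type \cite{Matousek}. B\'ar\'any, Kalai and Meshulam \cite{BKM} conjectured that the deleted join of $\cI(M)$ is $(2r(M)-2)$-connected once $M$ has enough disjoint bases. Blagojevi\'c, Haase and Ziegler \cite{BHZ} disproved this.

Our aim is one theorem that handles a large class of such removals, for every matroid.

\vskip.1in
\noindent
{\bf Definition.}
A {\it ring of sets} on $E$ is a family $\cD\subseteq 2^E$ that contains $\varnothing$ and $E$ and is closed under unions and intersections. Let $\Berg{M,\cD}$ be the order complex of the poset $\cF(M)\setminus\cD$, and put
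$$
\rho(M,\cD):=\min \sum_{i=1}^k \big(r(E_i)-1\big),
$$
where the minimum is over all partitions $E=E_1\sqcup\cdots\sqcup E_k$ into nonempty members of $\cD$.
\vskip.1in

For a chain of flats $F_\bullet=(\varnothing=F_0\subsetneq F_1\subsetneq\cdots\subsetneq F_k=E)$, write $\ell(F_\bullet):=k$ and $\mu(F_\bullet):=\prod_{i=1}^k\mu(F_{i-1},F_i)$, where $\mu$ is the M\"obius function of $\cF(M)$. The main result is proved in Section~\ref{main-section}.

\begin{theorem}\label{main-theorem}
Let $\cD$ be any ring of sets on $E$, and let $\rho=\rho(M,\cD)$.
\begin{itemize}
\item[(i)] $\Berg{M,\cD}$ is a homotopy retract of $\cI(N)$, for an explicit matroid $N$ of rank $\rho$.
\item[(ii)] $\Berg{M,\cD}$ is homotopy equivalent to a wedge of $\beta$ spheres of dimension $\rho-1$, where
$$
\beta=(-1)^{\rho}\sum_{F_\bullet\subseteq\cD}(-1)^{\ell(F_\bullet)}\mu(F_\bullet).
$$
\item[(iii)] If $\cD$ is closed under complements, then $\beta\geq1$.
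\end{itemize}
\end{theorem}

\noindent
A wedge of no spheres is a point, and the $(-1)$-sphere is empty.

The ring $\{\varnothing,E\}$ gives back $\Berg{M}$. Any chain or interval of $2^E$ becomes a ring once $\varnothing$ and $E$ are added, so the theorem includes the removal of a single flat, of a chain of flats, or of a principal filter. The subsets invariant under a group of automorphisms of $M$ form a ring closed under complements. Hence {\it the poset of flats not fixed by the group is spherical and not contractible}.

Related results are those of Schulz \cite{Schulz} on complements of convex sets in spherical buildings, and of Adiprasito and Bj\"orner \cite{AB} on the flats lying to one side of a hyperplane. Our method differs from theirs. It uses no induction on links, and the retraction is given by formulas.

For a simplicial complex $K$ and $q\geq2$, let $J_q(K)$ be the subcomplex of the $q$-fold join $K*\cdots*K$ consisting of those $(\sigma_1,\ldots,\sigma_q)$ with $\sigma_1\cap\cdots\cap\sigma_q=\varnothing$. Thus $J_2(K)$ is the usual deleted join. Define
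$$
\delta_q(M):=\min_{E=E_1\sqcup\cdots\sqcup E_k}\ \sum_{i=1}^k\big(q\,r(E_i)-1\big),
\qquad
u_q(M):=\min_{A\subseteq E}\big(q\,r(A)+(q-1)\,\#(E\setminus A)\big),
$$
where the first minimum is over all partitions into nonempty sets. By the matroid union theorem, $u_2(M)$ is the largest size of a union of two bases. For the matroid of a complex linear space, $\delta_2(M)$ is the dimension of its amoeba \cite{DEPRY}. For the matroid of a simple graph, it is the rank of the generic rigidity matroid in the plane \cite{LY}. The following is proved in Section~\ref{join-section}.

\begin{cor}\label{join-corollary}
Let $q\geq2$.
\begin{itemize}
\item[(i)] $J_q(\Berg{M})$ is homotopy equivalent to a wedge of spheres of dimension $\delta_q(M)-q$. Their number is
$$
(-1)^{\delta_q(M)}\sum_{F_\bullet}(-1)^{\ell(F_\bullet)}\mu(F_\bullet)^q\ \geq\ 1 .
$$
\item[(ii)] $J_q(\Aug{M})$ is homotopy equivalent to a wedge of one or more spheres of dimension $u_q(M)-1$.
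\end{itemize}
\end{cor}

\noindent
So the connectivity predicted in \cite{BKM} for $J_2(\cI(M))$ does hold for $J_2(\Aug{M})$, and two disjoint bases suffice. Part (i) is also a sign rule for geometric lattices: the convolution inverse of the pointwise power $\mu^q$ is nonzero at $(\varnothing,E)$, with sign $(-1)^{\delta_q(M)}$.

Our last result concerns the space $\Conf_q(Y)$ of ordered $q$-tuples of distinct points of a space $Y$. Let $C(K)$ denote the open cone over $K$. For $K=\Berg{M}$ and $K=\Aug{M}$, this is the support of the Bergman fan and of the augmented Bergman fan, respectively. We prove the following in Section~\ref{conf-section}.

\begin{cor}\label{conf-corollary}
For every $q\geq2$, the first nonzero reduced integral homology group of
\begin{itemize}
\item[(i)] $\Conf_q(C(\Berg{M}))$ lies in degree $\delta_2(M)-2$, provided that $r(M)\geq2$, and that of
\item[(ii)] $\Conf_q(C(\Aug{M}))$ lies in degree $u_2(M)-1$.
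\end{itemize}
For $q=2$, both spaces are spherical.
\end{cor}

\begin{example}
Let $M$ be the uniform matroid of rank $3$ on $\{1,2,3,4\}$, so that $\Berg{M}$ is a subdivided $K_4$. If $\cD$ consists of the unions of $\{1,2\}$ and $\{3,4\}$, then $\rho=2$, and $\Berg{M,\cD}$ is the $8$-cycle $1,13,3,23,2,24,4,14$. If $\cD$ consists of the unions of $\{1,2\}$, $\{3\}$ and $\{4\}$, then $\rho=1$. In this case $\Berg{M,\cD}$ is the disjoint union of the paths $13,1,14$ and $23,2,24$, which is homotopy equivalent to a $0$-sphere.
\end{example}

\begin{example}
The Fano matroid has $\delta_2=5$. Its chains with $\ell=1,2,3$ contribute $-64+56-21=-29$ to the sum in Corollary~\ref{join-corollary}(i). So the deleted join of its Bergman complex, the Heawood graph, is homotopy equivalent to a wedge of $29$ spheres of dimension $3$.

The graphic matroid of $K_{n-1}$ with $n\geq4$ has $\delta_2=2n-5$, and $C(\Berg{M})$ is the space of phylogenetic trees with $n$ leaves \cite{AK}. So the space of ordered pairs of distinct trees is homotopy equivalent to a wedge of $(2n-7)$-spheres.
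\end{example}

\section{Background}

For matroid terminology, see Oxley \cite{Oxley}.

\subsection{Bergman complexes and their fans}\label{fan-subsection}

For a simplicial complex $K$ on a vertex set $V$, set
$$
C(K):=\{\lambda\in\R_{\geq0}^V:\supp\lambda\in K\}.
$$
Write $\one_A\in\R^E$ for the indicator vector of $A$, and $\one:=\one_E$. Define
$$
\Sigma_M:=\big\{x\in\R^E:\ \{e: x_e\geq t\}\text{ is a flat for every }t\in\R\big\}.
$$
The map $(c,\lambda)\mapsto c\one+\sum_F\lambda_F\one_F$ is a homeomorphism
\begin{equation}\label{fan-homeo}
\R\times C(\Berg{M})\cong\Sigma_M;
\end{equation}
see \cite{AK}. We use two properties of $\Sigma_M$.
\begin{itemize}
\item[{\sf B1.}] It is closed under coordinatewise minimum and under adding multiples of $\one$.
\item[{\sf B2.}] A point $x\in\Sigma_M$ takes at most $r(A)$ distinct values on a subset $A\subseteq E$.
\end{itemize}
Property {\sf B1} holds because intersections of flats are flats. It says that $\Sigma_M$ is {\it tropically convex} \cite{DS}. For {\sf B2}, let $t$ run downward through the values of $x$ on $A$. The sets $\{e\in A:x_e\geq t\}$ then form a strictly increasing chain of nonempty flats of $M|_A$.

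The complex $\Aug{M}$ has vertices $y_e$ for $e\in E$, and $x_F$ for flats $F\neq E$. A face consists of the $y_e$ indexed by an independent set $I$, together with the $x_F$ indexed by a chain of proper flats containing $I$.

\subsection{Two matroid constructions}\label{construction-subsection}

The {\it free coextension} $M^+$ is a loopless matroid on $E\sqcup\{0\}$. Its flats are the independent sets $I$ of $M$, of rank $\#I$, and the sets $F\cup\{0\}$ with $F\in\cF(M)$, of rank $r(F)+1$.

Send $y_e$ to $\one_{\{e\}}$ and $x_F$ to $-\one_{E\setminus F}$, and extend linearly. This identifies $C(\Aug{M})$ with the set of $z\in\R^E$ such that $\{e:z_e\geq t\}$ is independent for $t>0$ and is a flat for $t\leq0$. That set is the slice of $\Sigma_{M^+}$ on which the coordinate indexed by $0$ vanishes. We obtain the known homeomorphism (cf.\ \cite{EHL})
\begin{equation}\label{aug-homeo}
C(\Aug{M})\cong C(\Berg{M^+}).
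\end{equation}

The {\it parallel connection} of $q$ copies of $M$ at $e_0\in E$ is a loopless matroid on the union of $q$ copies of $E$, glued at $e_0$. A set is a flat exactly when it meets each copy in a flat of $M$. Its rank is then the sum of the ranks of these $q$ flats, less $q-1$ if it contains $e_0$ \cite[\S\S7.1, 11.4]{Oxley}.

\subsection{Rings of sets and Dilworth truncation}\label{dilworth-subsection}

Fix a ring of sets $\cD$. An {\it arc} is an ordered pair $\alpha=(a,b)$ of distinct elements of $E$ such that every member of $\cD$ containing the {\it tail} $a$ also contains the {\it head} $b$. Let $D$ be the set of arcs. Then
\begin{equation}\label{birkhoff}
A\in\cD\quad\Longleftrightarrow\quad\text{no arc has its tail in $A$ and its head outside $A$}.
\end{equation}
Indeed, a set satisfying the right side is the union, over its elements $a$, of the smallest members of $\cD$ containing $a$. If $\cD$ is closed under complements, then the reverse $\bar\alpha$ of an arc $\alpha$ is again an arc.

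For $S\subseteq D$, let $V(S)$ be the set of all heads and tails of arcs in $S$, and put $\varphi(S):=r(V(S))-1$. Call $S$ {\it sparse} if $\#S'\leq\varphi(S')$ for every nonempty $S'\subseteq S$.

We use the following theorem of Edmonds \cite{Edmonds}. Let $\varphi$ be an integer-valued, nondecreasing, submodular function on $2^D$ that is nonnegative on nonempty sets. Then the sparse sets are the independent sets of a matroid, whose rank is
\begin{equation}\label{edmonds}
\min\Big\{\#D_0+\sum_{i=1}^k\varphi(D_i)\ :\ D=D_0\sqcup D_1\sqcup\cdots\sqcup D_k,\ \ D_1,\ldots,D_k\neq\varnothing\Big\}.
\end{equation}
Our $\varphi$ satisfies these hypotheses. The resulting {\it Dilworth truncation} is the matroid $N$ of Theorem~\ref{main-theorem}. Matroids of this kind also describe Hadamard products of linear spaces \cite{ADT,BF,Bernstein}.

\begin{lemma}\label{rank-lemma}
The matroid $N$ has rank $\rho(M,\cD)$.
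\end{lemma}

\begin{proof}
Single arcs have $\varphi\leq1$, so we may take $D_0=\varnothing$ in \eqref{edmonds}. If $V(D_i)$ meets $V(D_j)$, then $\varphi(D_i\cup D_j)\leq\varphi(D_i)+\varphi(D_j)$, since $M$ is loopless. So we may also take the sets $V(D_i)$ to be pairwise disjoint. Complete them by singletons to a partition of $E$. No arc joins different parts, so the parts lie in $\cD$ by \eqref{birkhoff}. Thus $\rho\leq r(N)$.

Conversely, given a partition of $E$ into members $E_i$ of $\cD$, every arc lies within one part. A sparse set has at most $r(E_i)-1$ arcs within $E_i$, so $r(N)\leq\rho$.
\end{proof}

\section{Proof of Theorem~\ref{main-theorem}}\label{main-section}

The theorem asserts that $\Berg{M,\cD}$ is a homotopy retract of $\cI(N)$, that it is a wedge of $\beta$ spheres of dimension $\rho-1$, and that $\beta\geq1$ when $\cD$ is closed under complements.

We begin by replacing the complex with an open subset of the fan. For an arc $\alpha=(a,b)$, put
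$$
d_\alpha(x):=x_a-x_b,\qquad U_\alpha:=\{x\in\Sigma_M:d_\alpha(x)>0\},\qquad X:=\bigcup_{\alpha\in D}U_\alpha .
$$
By \eqref{birkhoff}, a point $c\one+\sum\lambda_F\one_F$ of $\Sigma_M$ lies in $X$ exactly when $\lambda_F>0$ for some $F\notin\cD$. Shrinking $c$ and the $\lambda_F$ with $F\in\cD$ to zero, and then rescaling, shows that
$$
X\simeq\Berg{M,\cD}.
$$

Although $X$ need not be tropically convex, each $U_\alpha$ is. For if $x_a>x_b$ and $y_a>y_b$, then $\min(x_a,y_a)>\min(x_b,y_b)$. Together with {\sf B1}, this gives
\begin{equation}\label{convex}
x,y\in U_\alpha\text{ and }s,t\in\R\quad\Longrightarrow\quad\min(x+s\one,\,y+t\one)\in U_\alpha .
\end{equation}

\subsection{Two lemmas on sparse sets}

The first lemma says that the inequalities indexed by a sparse set can be satisfied together.

\begin{lemma}\label{realize-lemma}
For each nonempty sparse set $S$, there is a point $y_S\in\bigcap_{\alpha\in S}U_\alpha$.
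\end{lemma}

\begin{proof}
Put $S_1:=S$. Given $S_i\neq\varnothing$, let $G_i$ be the flat spanned by the tails of the arcs in $S_i$. Let $S_{i+1}$ consist of the arcs of $S_i$ whose heads lie in $G_i$. Since $r(G_i)\leq\#S_i<r(V(S_i))$, some head lies outside $G_i$. Hence $S_{i+1}\subsetneq S_i$, and the process ends at the empty set.

The flats $G_1\supseteq G_2\supseteq\cdots$ are nested, so $y_S:=\sum_i\one_{G_i}$ lies in $\Sigma_M$. An arc $\alpha\in S_i\setminus S_{i+1}$ has its tail in $G_i$ and its head outside $G_i$. Therefore $d_\alpha(y_S)>0$.
\end{proof}

The second lemma says that, for suitable weights, the most strongly satisfied inequalities always form a sparse set. Choose weights $c_\alpha$, for $\alpha\in D$, that are distinct elements of $\{2,4,8,\ldots\}$. Put $\epsilon:=1/\sum_\alpha c_\alpha$, so that $\epsilon\leq\frac12$. For $x\in X$, define
$$
m(x):=\max_{\alpha\in D}\frac{d_\alpha(x)}{c_\alpha}>0,
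\qquad
T(x):=\Big\{\alpha\in D:\ \frac{d_\alpha(x)}{c_\alpha}>(1-\epsilon)\,m(x)\Big\}.
$$
The set $T(x)$ is nonempty, and $x\in U_\alpha$ for every $\alpha\in T(x)$.

\begin{lemma}\label{generic-lemma}
The set $T(x)$ is sparse for every $x\in X$.
\end{lemma}

\begin{proof}
Suppose that a nonempty $S\subseteq T(x)$ has $\#S\geq r(V(S))$. Form a multigraph whose vertices are the values of $x$ on $V(S)$, with one edge joining $x_a$ to $x_b$ for each $(a,b)\in S$. A similar graph appears in Bernstein's dimension count \cite{Bernstein}.

By {\sf B2}, the multigraph has at least as many edges as vertices, so it contains a cycle $Z$. Going around this cycle gives a relation $\sum_{\alpha\in Z}\pm d_\alpha(x)=0$. Write $d_\alpha(x)=m(x)\,c_\alpha(1-\theta_\alpha)$ with $0\leq\theta_\alpha<\epsilon$. Then
$$
\Big|\sum_{\alpha\in Z}\pm c_\alpha\Big|=\Big|\sum_{\alpha\in Z}\pm c_\alpha\theta_\alpha\Big|<\epsilon\sum_{\alpha\in D}c_\alpha=1 .
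$$
This is impossible, because a nonempty signed sum of distinct powers of $2$ is a nonzero integer.
\end{proof}

If $\rho=0$, there are no nonempty sparse sets. Then $X$ is empty by Lemma~\ref{generic-lemma}, and the theorem holds with $\beta=1$; the formula for $\beta$ is checked below for every $\rho$. Until then, assume that $\rho\geq1$.

\subsection{The retraction}

\begin{proof}[Proof of Theorem~\ref{main-theorem}(i)]
We construct maps $f:X\to\Vert\cI(N)\Vert$ and $g:\Vert\cI(N)\Vert\to X$ such that $g\circ f$ is homotopic to the identity.

\medskip\noindent
{\sf The map $f$.}
Let $f(x)$ be the point whose barycentric coordinates are proportional to
$$
\max\Big(0,\ \frac{d_\alpha(x)}{c_\alpha}-(1-\epsilon)\,m(x)\Big),\qquad\alpha\in D.
$$
These numbers vary continuously with $x$. Their support is $T(x)$, which is a nonempty face of $\cI(N)$ by Lemma~\ref{generic-lemma}.

\medskip\noindent
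{\sf The map $g$.}
Fix points $y_S$ as in Lemma~\ref{realize-lemma}. Each $p\in\Vert\cI(N)\Vert$ is uniquely a convex combination $\sum_{i=0}^j t_ib_{S_i}$ with all $t_i>0$, where $S_0\subsetneq\cdots\subsetneq S_j$ are nonempty faces and $b_S$ is the barycenter of $S$. Set
$$
g(p):=\min_{0\leq i\leq j}\big(y_{S_i}-(\log t_i)\one\big).
$$
As $t_i\to0$, the corresponding term tends to $+\infty$ and drops out of the minimum. Hence $g$ is continuous. If $\alpha\in S_0$, then every $y_{S_i}$ lies in $U_\alpha$. So \eqref{convex} gives
\begin{equation}\label{g-property}
g(p)\in U_\alpha\quad\text{for some }\alpha\in\supp p .
\end{equation}

\medskip\noindent
{\sf The homotopy.}
Given $x\in X$, let $y:=g(f(x))$ and $R:=\max_e|x_e-y_e|$. For $s\in[-1,1]$, define
$$
H(x,s):=\min\big(x+\max(s,0)R\one,\ \ y+\max(-s,0)R\one\big).
$$
This is continuous in $(x,s)$, with $H(x,-1)=x$ and $H(x,1)=y$. By \eqref{g-property}, there is an arc $\alpha\in T(x)$ with $y\in U_\alpha$. Since also $x\in U_\alpha$, we get $H(x,s)\in U_\alpha\subseteq X$ from \eqref{convex}.

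\medskip
Finally, $N$ has rank $\rho$ by Lemma~\ref{rank-lemma}.
\end{proof}

\subsection{Counting the spheres}

\begin{proof}[Proof of Theorem~\ref{main-theorem}(ii)]
The complex $\cI(N)$ is pure and shellable of dimension $\rho-1$, hence a wedge of $(\rho-1)$-spheres up to homotopy \cite{Bjorner}. By part (i), the homotopy and homology groups of the finite complex $\Berg{M,\cD}$ are retracts of those of this wedge. There are three cases.
\begin{itemize}
\item If $\rho=1$, each component is contractible.
\item If $\rho=2$, the complex is connected and aspherical with free fundamental group. So it is homotopy equivalent to a wedge of circles.
\item If $\rho\geq3$, the complex is simply connected, and its reduced homology is free and concentrated in degree $\rho-1$. The theorems of Hurewicz and Whitehead then make it homotopy equivalent to a wedge of $(\rho-1)$-spheres.
\end{itemize}

It remains to compute $\beta=(-1)^{\rho-1}\tilde\chi(\Berg{M,\cD})$, for any $\rho\geq0$. A chain $F_\bullet$ corresponds to a face $\sigma$ of $\Berg{M}$ with $\ell(F_\bullet)-1$ vertices. Applying P.~Hall's formula to each interval $[F_{i-1},F_i]$ gives
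\begin{equation}\label{hall}
\sum_{\tau\in\Berg{M}:\ \tau\supseteq\sigma}(-1)^{\#\tau}=-\mu(F_\bullet).
\end{equation}
By inclusion--exclusion,
$$
\tilde\chi(\Berg{M,\cD})=-\sum_{\sigma\subseteq\cD}(-1)^{\#\sigma}\sum_{\tau\supseteq\sigma}(-1)^{\#\tau}=-\sum_{F_\bullet\subseteq\cD}(-1)^{\ell(F_\bullet)}\mu(F_\bullet),
$$
which yields the stated formula.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main-theorem}(iii)]
Choose a basis $B$ of $N$, and let $\bar B$ be the set of its reversed arcs. Each $\alpha\in B$ is parallel to $\bar\alpha$ in $N$. So the subcomplex $O$ of $\cI(N)$ induced on $B\cup\bar B$ is the boundary of a $\rho$-dimensional cross-polytope, with antipodal map $\alpha\mapsto\bar\alpha$. Its fundamental class is nonzero in $\tilde H_{\rho-1}(\cI(N))$, since $\cI(N)$ has dimension $\rho-1$.

The map $g$ does not depend on the weights. On the compact set $g(O)$, all the $d_\alpha$ are bounded. By \eqref{g-property}, $\max_{\alpha\in B\cup\bar B}d_\alpha$ is bounded below there by a positive constant. Choose the weights of the arcs in $B\cup\bar B$ first, and then choose all the other weights very large. Since $1-\epsilon\geq\frac12$, we then have $T(x)\subseteq B\cup\bar B$ for all $x\in g(O)$. Thus $f\circ g$ maps $O$ into $O$.

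For $p\in O$, take $\alpha\in\supp p$ as in \eqref{g-property}. Then $d_{\bar\alpha}(g(p))<0$, so $\bar\alpha$ is not in the support of $f(g(p))$. Hence $f(g(p))$ is never the antipode of $p$, and $f\circ g|_O$ is homotopic to the identity of $O$. It follows that $g$ sends the fundamental class of $O$ to a nonzero element of $\tilde H_{\rho-1}(X)$.
\end{proof}

\begin{remark}
Any two choices of the points $y_S$ give homotopic maps $g$, by the formula used for $H$. So the surjection
$$
g_*:\tilde H_{\rho-1}(\cI(N))\to\tilde H_{\rho-1}(\Berg{M,\cD})
$$
is canonical. It commutes with all automorphisms of $M$ that preserve $\cD$.
\end{remark}

\section{Proof of Corollary~\ref{join-corollary}}\label{join-section}

We must show that $J_q(\Berg{M})$ and $J_q(\Aug{M})$ are noncontractible wedges of spheres of dimensions $\delta_q(M)-q$ and $u_q(M)-1$, and count the spheres in the first case.

Write $\mathrm{diag}$ for the set of constant $q$-tuples. For any finite complex $K$,
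\begin{equation}\label{join-model}
C(K)^q\setminus\mathrm{diag}\ \simeq\ J_q(K).
\end{equation}
To see this, replace each entry $\lambda^i$ of a tuple $(\lambda^1,\ldots,\lambda^q)$ by $\lambda^i-t\min_j\lambda^j$, for $0\leq t\leq1$. Supports only shrink and differences are unchanged. So this is a deformation retraction onto the nonzero tuples with $\min_j\lambda^j=0$, and these form $C(J_q(K))\setminus\{0\}$.

\begin{proof}[Proof of Corollary~\ref{join-corollary}(i)]
Fix $e_0\in E$, and let $M'$ be the parallel connection of $q$ copies of $M$ at $e_0$. For $A\subseteq E$, let $\widehat A$ be the union of its $q$ copies. The sets $\widehat A$ form a ring $\cD$ that is closed under complements. Its arcs join the different copies of each $e\neq e_0$.

By the description of the flats of $M'$, a point of $\Sigma_{M'}$ is a $q$-tuple of points of $\Sigma_M$ that agree at $e_0$. It lies in the set $X$ of Section~\ref{main-section} exactly when these points are not all equal. Normalizing the $e_0$-coordinate to $0$ and using \eqref{fan-homeo} and \eqref{join-model}, we obtain
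$$
\Berg{M',\cD}\ \simeq\ X\ \cong\ \R\times\big(C(\Berg{M})^q\setminus\mathrm{diag}\big)\ \simeq\ J_q(\Berg{M}).
$$

Next we compute $\rho(M',\cD)$. The rank of $\widehat A$ in $M'$ is $q\,r(A)-(q-1)$ if $A$ spans $e_0$, and is $q\,r(A)$ otherwise. So, in a partition of $E$, a part $A$ contributes $q(r(A)-1)$ in the first case and $q\,r(A)-1$ in the second. If $A$ and $A'$ both span $e_0$, then
$$
r(A\cup A')-1\leq(r(A)-1)+(r(A')-1).
$$
We may therefore merge such parts until only the part containing $e_0$ spans $e_0$. The total is then $\sum_i(q\,r(E_i)-1)-(q-1)$, and for an arbitrary partition it is at most this. Hence
$$
\rho(M',\cD)=\delta_q(M)-q+1 .
$$
Theorem~\ref{main-theorem} now gives a wedge of at least one sphere of dimension $\delta_q(M)-q$.

For their number, apply inclusion--exclusion to the common face $\sigma_1\cap\cdots\cap\sigma_q$, and use \eqref{hall}:
$$
\tilde\chi(J_q(\Berg{M}))=-\sum_{\sigma\in\Berg{M}}(-1)^{\#\sigma}\Big(\sum_{\tau\supseteq\sigma}(-1)^{\#\tau}\Big)^q=(-1)^q\sum_{F_\bullet}(-1)^{\ell(F_\bullet)}\mu(F_\bullet)^q .
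$$
Multiplying by $(-1)^{\delta_q(M)-q}$ gives the formula.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{join-corollary}(ii)]
By \eqref{aug-homeo} and \eqref{join-model}, we have $J_q(\Aug{M})\simeq J_q(\Berg{M^+})$. So it suffices to show that
\begin{equation}\label{delta-u}
\delta_q(M^+)=u_q(M)+q-1 .
\end{equation}
Consider a partition of $E\sqcup\{0\}$, and a part $P$ that does not contain $0$. If $P$ is dependent in $M$, then it spans $0$ in $M^+$. By submodularity, merging $P$ with the part containing $0$ does not increase the sum defining $\delta_q(M^+)$. If $P$ is independent, then splitting it into singletons does not increase the sum, because $(q-1)\,\#P\leq q\,\#P-1$.

So we need only consider partitions into one part $A\cup\{0\}$ and singletons. For these the sum is
$$
q\,(r(A)+1)-1+(q-1)\,\#(E\setminus A),
$$
and minimizing over $A$ proves \eqref{delta-u}.
\end{proof}

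\begin{remark}
Suppose that $\#A\leq2r(A)-1$ for all nonempty $A\subseteq E$, and take $q=2$. Then $\delta_2(M)=\#E$. The matroid $N$ attached to $(M',\cD)$ has rank $\#E-1$ and consists of $\#E-1$ parallel pairs, so $\cI(N)$ is a sphere. Therefore $J_2(\Berg{M})\simeq\mathbb{S}^{\#E-2}$. For the uniform matroid of rank $n$ on $2n-1$ elements, this is the sphere in Flores's proof of the van Kampen--Flores theorem.

For general $M$, the Borsuk--Ulam theorem \cite[Ch.~5]{Matousek} converts the connectivity in Corollary~\ref{join-corollary} into an embedding obstruction. For instance, if $u_2(M)\geq2$, then every continuous map $\Aug{M}\to\R^{u_2(M)-2}$ identifies points of two disjoint faces. Non-embeddability of thick geometric lattices was proved by Tancer and Vorwerk \cite{TV} by a different method.
\end{remark}

\section{Proof of Corollary~\ref{conf-corollary}}\label{conf-section}

Here the claim is that the first nonzero reduced homology of $\Conf_q$ lies in a degree independent of $q$. Sphericity for $q=2$ is Corollary~\ref{join-corollary} combined with \eqref{join-model}. Part (ii) is part (i) applied to $M^+$, by \eqref{aug-homeo} and \eqref{delta-u}.

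\begin{proof}[Proof of Corollary~\ref{conf-corollary}(i)]
Write $C:=C(\Berg{M})$ and $\delta_b:=\delta_b(M)$. Note that $\delta_2\geq r(M)\geq2$.

\medskip\noindent
{\sf Nonvanishing.}
Fix a vertex $w$ of $\Berg{M}$, viewed as a unit vector in $C$. Given $(\lambda^1,\lambda^2)$, let $L$ be the sum of all their coordinates, and append the points $(L+1)w,\ldots,(L+q-2)w$. This is a section of the projection $\Conf_q(C)\to\Conf_2(C)$. Since $\tilde H_{\delta_2-2}(\Conf_2(C))\neq0$, the same is true of $\Conf_q(C)$.

\medskip\noindent
{\sf Vanishing.}
For a closed set $A\subseteq C^q$, let $h(A)$ be the least $i$ with $H_i(C^q,C^q\setminus A)\neq0$, or $\infty$ if there is none. The relative Mayer--Vietoris sequence gives
\begin{equation}\label{mv}
h(A\cup A')\geq\min\big(h(A),\ h(A'),\ h(A\cap A')-1\big).
\end{equation}

For a set partition $\pi$ of $\{1,\ldots,q\}$, let $A_\pi$ be the set of tuples that are constant on each block. Let $\rk\pi$ be $q$ minus the number of blocks. The pair $(C^q,C^q\setminus A_\pi)$ is a product of pairs $(C^b,C^b\setminus\mathrm{diag})$, one for each block of size $b$. A factor with $b=1$ has the homology of a point. A factor with $b\geq2$ has free homology concentrated in degree $\delta_b-b+1$, by Corollary~\ref{join-corollary}(i). The K\"unneth formula therefore gives
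$$
h(A_\pi)-\rk\pi=\sum_{\text{blocks of size }b\geq2}(\delta_b-2b+2).
$$
Every partition of $E$ has $\sum_i r(E_i)\geq r(M)\geq2$, so $\delta_b\geq\delta_2+2(b-2)$. Each summand above is thus at least $\delta_2-2$, which is nonnegative. Hence
\begin{equation}\label{single}
h(A_\pi)\geq\delta_2-2+\rk\pi\qquad\text{whenever }\rk\pi\geq1 .
\end{equation}

We claim that if $\pi_1,\ldots,\pi_s$, with $s\geq1$, are distinct partitions covering $\pi$ in the partition lattice, then
$$
h(A_{\pi_1}\cup\cdots\cup A_{\pi_s})\geq\delta_2-1+\rk\pi .
$$
We use induction on $s$, for all $\pi$ at once. The case $s=1$ is \eqref{single}. For $s>1$, put $A:=A_{\pi_s}$ and $A':=\bigcup_{i<s}A_{\pi_i}$. Both satisfy the bound. Their intersection is $\bigcup_{i<s}A_{\pi_i\vee\pi_s}$, and each $\pi_i\vee\pi_s$ covers $\pi_s$. So $h(A\cap A')\geq\delta_2+\rk\pi$ by induction, and \eqref{mv} proves the claim.

Now take $\pi$ to be the partition into singletons, and use all of its covers. This gives $H_i(C^q,\Conf_q(C))=0$ for $i<\delta_2-1$. Since $C^q$ is contractible, $\tilde H_i(\Conf_q(C))=0$ for $i<\delta_2-2$.
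\end{proof}

\section{Removing the closed sets of other closures}

A ring of sets is the family of closed sets of a closure operator that commutes with unions. Theorem~\ref{main-theorem} does not extend to arbitrary closure operators, or even to those of matroids.

\begin{example}
Let $M$ be the uniform matroid of rank $4$ on $\{1,\ldots,8\}$. Let $M_0$ be the direct sum of the parallel pairs $\{1,2\}$ and $\{3,4\}$ and the circuit $\{5,6,7,8\}$. The members of $\cF(M)\setminus\cF(M_0)$ are of two kinds.

The first kind are the sets of size at most $3$ that split one of the two pairs. They form $\cF(M)\setminus\cD$, where $\cD$ is the ring generated by the two pairs and the singletons $5,6,7,8$. Here $\rho=2$, so by Theorem~\ref{main-theorem} they give a wedge of at least one circle.

The second kind are the four triples inside $\{5,6,7,8\}$. Each of these is comparable to no other member. So the order complex of $\cF(M)\setminus\cF(M_0)$ has nonzero reduced homology in both degrees $0$ and $1$.
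\end{example}

Two questions are not settled here. First, for $q\geq3$, Corollary~\ref{conf-corollary} concerns homology only, and we have not proved the corresponding vanishing of homotopy groups. Second, the formula for $\beta$ in Theorem~\ref{main-theorem} is an alternating sum. The spheres of $\Aug{M}$ are indexed by the bases of $M$ \cite{BKR}, and it would be good to index those of $\Berg{M,\cD}$ by an explicit set of bases of $N$.

\end{document}
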